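# Large deviations for exclusion processes with an arbitrary set of slow bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a full large deviation principle for the current and the density of one-dimensional gradient exclusion processes with conductances. The limiting resistance measure may be any finite measure of full support, so the slow bonds may be dense. The initial profile is only assumed measurable. We identify exactly the condition on the microscopic conductances under which our principle holds. For a single slow bond, we remove both the uniqueness hypothesis and the restriction to smooth paths from the theorem of Franco and Neumann.

## 1. Introduction

### 1.1 Previous results

Large deviations for the homogeneous symmetric exclusion process are due to Kipnis, Olla and Varadhan [KOV] for the density, and to Bertini et al. [BDGJL] for the current.

Franco and Neumann [FN] studied the torus with one bond of conductance $1/N$. They proved the upper bound for the density. They also proved a lower bound over smooth paths, assuming uniqueness of weak solutions of an equation with nonlinear Robin conditions. They left three problems open:

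1. uniqueness for that equation;
2. the lower bound for general paths, the rate function being non-convex;
3. large deviations for the model of Franco and Landim [FL], which allows a dense set of slow bonds. They describe this problem as "still far from manageability".

Later work gives full principles for systems weakly coupled to *reservoirs* [FGLN, FGN, BL]. There the density on one side of each slow contact is prescribed, and the nonlinear result [BL] requires a smooth initial profile. For an interior slow bond, moderate deviations are proved in [XZ], and current statistics are derived by macroscopic fluctuation theory in [SJSS]. To my knowledge the three problems have remained open. We solve all three.

### 1.2 The model

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb T_N=\mathbb Z/N\mathbb Z$. Let $c:\{0,1\}^{\mathbb Z}\to(0,\infty)$ be a local function that does not depend on $\eta(0),\eta(1)$, and put $c_0=\min c$. We assume the gradient condition
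$$c(\eta)(\eta(0)-\eta(1))=g(\eta)-\tau_1g(\eta)\tag{1.1}$$
for a local function $g$, where $\tau_x$ denotes translation.

Give the bond $\{x,x+1\}$ a resistance $r_x=r_x^N\in(0,\infty)$, that is, a conductance $1/(Nr_x)$. The diffusively rescaled process $\eta_t$ on $\{0,1\}^{\mathbb T_N}$ exchanges $\eta(x)$ and $\eta(x+1)$ at rate $(N/r_x)\,\tau_xc(\eta)$. Our assumptions are:

**(A1)** $W_N=\sum_xr_x\delta_{x/N}$ converges weakly to a finite measure $W$ on $\mathbb T$ with full support. We write $r(u)=W(\{u\})$.

**(A2)** For every atom $u$ of $W$ there are bonds $x_N$ with $x_N/N\to u$ and $r_{x_N}\to r(u)$.

They cover the following cases.

- The model of [FN]: $c\equiv1$, $r_{-1}=1$, and $r_x=1/N$ otherwise. Here $W=du+\delta_0$.
- The model of [FL]: $c=1+a(\eta(-1)+\eta(2))$ with $a>-1/2$, and $r_x=W((x/N,(x+1)/N])$ for any $W$ of full support. This includes the torus version of the stable-subordinator environment of [FJL].
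- Almost every realization of stationary ergodic conductances $\xi_x>0$ with $\mathbb E\,\xi_0^{-1}<\infty$.

Fix $T>0$ and a measurable $\gamma:\mathbb T\to[0,1]$. Let $\pi^N_t=N^{-1}\sum_x\eta_t(x)\delta_{x/N}$. Let $P_N$ be the law of the process started from deterministic configurations *associated with* $\gamma$, meaning that $\pi_0^N\to\gamma\,du$ weakly.

Let $NY^N_t(x/N)$ be the net number of particles that cross from $x$ to $x+1$ during $[0,t]$. Extend $Y^N_t$ to $\mathbb T$ by linear interpolation. Conservation of particles gives
$$Y_t^N(\tfrac{x-1}N)-Y^N_t(\tfrac xN)=N^{-1}(\eta_t(x)-\eta_0(x)),\tag{1.2}$$
so $Y_t^N$ is 1-Lipschitz. We view $Y^N$ in the Skorokhod space $\mathcal D=D([0,T];C(\mathbb T))$. At a continuous path, uniform balls form a neighbourhood base in $\mathcal D$.

### 1.3 The rate function

Let $\Phi(\alpha)$ be the mean of $g$ under the Bernoulli product measure of density $\alpha$. Let $\kappa(\alpha,\beta)$ be the mean of $c$ under the product measure with density $\alpha$ on sites $\le0$ and $\beta$ on sites $\ge1$. Both are polynomials.

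Sum the translates of (1.1) over a long interval and average under the second measure. Only the bond $\{0,1\}$ contributes on the left, so
$$\Phi(\alpha)-\Phi(\beta)=\kappa(\alpha,\beta)(\alpha-\beta).$$
In particular $\Phi'\ge c_0$ on $[0,1]$. Put $\sigma(\alpha)=\Phi'(\alpha)\alpha(1-\alpha)$.

Write $\|\cdot\|_2$ and $\|\cdot\|_W$ for the norms of $L^2(du)$ and $L^2(W)$, and put $m=dt\otimes W$. As in [FL], let $V$ be the space of right-continuous functions $f$ of bounded variation on $\mathbb T$ whose distributional derivative is $(Df)\,W$ for some $Df\in L^2(W)$. It is a Hilbert space with squared norm $\|f\|_2^2+\|Df\|_W^2$. The one-sided limits $f^\pm$ satisfy $f^+-f^-=r\,Df$.

For $r,p,q\ge0$ and $E,k\in\mathbb R$ define
$$\psi_r(E)=\frac{e^{rE}-1-rE}{r^2},\qquad \psi_0(E)=\frac{E^2}2,$$
$$h_r(E;p,q)=p\,\psi_r(E)+q\,\psi_r(-E),\qquad \ell_r(k;p,q)=\sup_E\{kE-h_r(E;p,q)\}.$$
For a profile $f$ with one-sided limits, define the following functions of $u\in\mathbb T$, with $r=r(u)$:
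$$p_f=\kappa(f^-,f^+)f^-(1-f^+),\qquad q_f=\kappa(f^-,f^+)f^+(1-f^-),$$
$$H(f,E)=h_r(E;p_f,q_f),\qquad B(f,E)=\partial_EH(f,E),\qquad L(f,k)=\ell_r(k;p_f,q_f).$$

Let $\mathcal F_\gamma$ be the set of $Y\in C([0,T]\times\mathbb T)$ such that $Y_0=0$, each $Y_t$ is Lipschitz, and the *density*
$$\rho_t=\gamma-\partial_uY_t$$
takes values in $[0,1]$ and belongs to $L^2(0,T;V)$. We say that $Y$ *has current* $j$ if $j\in L^1(m)$ and $Y_t=\int_0^tj_s\,ds$ in $L^1(W)$ for all $t$. We then always write $k=j+D\Phi(\rho)$. Define
$$I_\gamma(Y)=\int L(\rho,k)\,dm$$
if $Y\in\mathcal F_\gamma$ has a current, and $I_\gamma(Y)=\infty$ otherwise.

Let $W_c$ be the non-atomic part of $W$. Since $q_\rho-p_\rho=r\,D\Phi(\rho)$, the definition reads
$$I_\gamma(Y)=\int_0^T\bigg[\int\frac{(j+D\Phi(\rho))^2}{4\sigma(\rho)}\,dW_c+\sum_{u:\,r(u)>0}\ \sup_{b\in\mathbb R}\Big\{jb-\frac{p_\rho}r(e^b-1)-\frac{q_\rho}r(e^{-b}-1)\Big\}(u)\bigg]dt .$$
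Thus the cost is Gaussian on the non-atomic part of $W$, including its singular part, and Poissonian at each atom.

### 1.4 Results

Let $\mathcal M$ be the space of measures on $\mathbb T$ of mass at most one, with the weak topology.

**Theorem 1.** *Assume (A1) and (A2). For every measurable $\gamma:\mathbb T\to[0,1]$, the function $I_\gamma$ has compact level sets. For all closed $\mathcal C\subset\mathcal D$ and all open $\mathcal O\subset\mathcal D$,*
$$\limsup_N\tfrac1N\log P_N(Y^N\in\mathcal C)\le-\inf_{\mathcal C}I_\gamma,\qquad \liminf_N\tfrac1N\log P_N(Y^N\in\mathcal O)\ge-\inf_{\mathcal O}I_\gamma .$$
*Moreover, $\pi^N$ satisfies the full large deviation principle in $D([0,T];\mathcal M)$ with speed $N$ and good rate function*
$$I^{\rm dens}_\gamma(\pi)=\inf\{I_\gamma(Y):\ \pi_t=(\gamma-\partial_uY_t)\,du\text{ for all }t\}.$$

**Theorem 2.** *Consider the model of [FN].*

*(a) Their perturbed hydrodynamic equation, recalled in (7.1), has at most one weak solution for each perturbation and initial profile. Hence their hydrodynamic limit for the weakly asymmetric process holds unconditionally.*

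*(b) On paths with $\pi_0=\gamma\,du$, the function $I_\gamma^{\rm dens}$ equals their rate function, recalled in (7.2). Hence the full large deviation principle holds with their rate function, set to $+\infty$ when $\pi_0\neq\gamma\,du$.*

**Theorem 3.** *If (A1) holds and (A2) fails, then the lower bound with rate $I_\gamma$ fails for $\gamma\equiv1/2$.*

So, given (A1), condition (A2) is necessary and sufficient for Theorem 1. In particular, $W$ alone does not determine the large deviations.

### 1.5 Method

We tilt the current through bond $x$ by $r_xG(t,x/N)$. Ordinary smooth functions $G$ then suffice, however irregular $W$ is. In place of uniqueness for the tilted equation we prove a stability estimate around paths that are regular *in time only*. No smoothing of paths in space is needed.

Several ingredients are adapted from earlier work.

- Exponential tilting follows [KOV, BDGJL].
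- The upper bound is organized through conditioned laws, in the spirit of [M].
- Resistance bounds for moving particles appear in [C].
- The forward-backward hydrodynamic segment, convex combinations and time mollification come from [QRV, BLM].
- Strict positivity is obtained from Nash's logarithmic estimate [N].

Assumptions (A1) and (A2) are in force until Section 8.

## 2. Analytic preliminaries

A *$\theta$-partition* is a finite subset of $\mathbb T$, with at least two points, whose complementary open arcs each have $W$-measure at most $\theta$. One exists for every $\theta>0$: take the atoms of mass greater than $\theta/2$ and subdivide the remaining arcs.

For $f\in V$ and absolutely continuous $G$,
$$\int G\,Df\,dW=-\int G'f\,du.\tag{2.1}$$
For $F\in C^1$ and $f\in V^d$, the chain rule for functions of bounded variation [AFP, Theorem 3.96] gives $F(f)\in V$ and
$$DF(f)=\int_0^1\nabla F\big(f^-+s(f^+-f^-)\big)\,ds\cdot Df.\tag{2.2}$$
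In particular $D\Phi(f)=\kappa(f^-,f^+)Df$.

The oscillation of $f\in V$ on an arc $A$ is at most $W(A)^{1/2}\|Df\|_W$. Comparing $f$ with its means on the arcs of a $\theta$-partition gives
$$\|f\|_\infty\le\sqrt\theta\,\|Df\|_W+C_\theta\|f\|_2.\tag{2.3}$$

Full support of $W$ has two consequences. First, $V$ is dense in $L^2(du)$: interpolate a continuous function on a fine grid, with $Df$ constant on each cell. Second, averaging over balls of radius $\varepsilon$ gives
$$\|f\|_\infty\le\varepsilon+C_\varepsilon\|f\|_{L^1(W)}\quad\text{for every 1-Lipschitz }f.\tag{2.4}$$

We use the Lions–Magenes lemma [T, Ch. III, Lemma 1.2]. It states that if $w\in L^2(0,T;V)$ and $\partial_tw\in L^2(0,T;V^*)$, then $w$ has a version in $C([0,T];L^2(du))$ and $\frac d{dt}\|w\|_2^2=2\langle\partial_tw,w\rangle$.

**Lemma 4.** *Let $Y,\tilde Y\in\mathcal F_\gamma$ have currents $j,\tilde j\in L^2(m)$, and let $F\in C^2([0,1]^2)$. Then $t\mapsto\int F(\rho_t,\tilde\rho_t)\,du$ is absolutely continuous on $[0,T]$, with derivative*
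$$\int\big[j\,D\partial_1F(\rho,\tilde\rho)+\tilde j\,D\partial_2F(\rho,\tilde\rho)\big]\,dW.$$

*Proof.* By (2.1), for $f\in V$,
$$\int(\rho_t-\gamma)f\,du=\int Y_t\,Df\,dW=\int_0^t\!\!\int j\,Df\,dW\,ds.\tag{2.5}$$
Thus $\partial_t\rho\in L^2(0,T;V^*)$. As $\rho$ is weakly continuous, the Lions–Magenes lemma gives $\rho\in C([0,T];L^2(du))$. The same holds for $\tilde\rho$.

On a compact subinterval of $(0,T)$, mollify both paths in time. The mollified densities $\rho^n,\tilde\rho^n$ are $C^1$ with values in $V$, so (2.5) gives the formula for them. The currents converge in $L^2(m)$. The densities converge in $L^2(du)$ at each time, and in $L^2(dt;V)$.

Along a subsequence, the densities therefore converge uniformly in $u$ for a.e. $t$. By (2.2), $D\partial_iF(\rho^n,\tilde\rho^n)\to D\partial_iF(\rho,\tilde\rho)$ in $L^2(m)$. The integrated formula passes to the limit, and it extends to $[0,T]$ by continuity. ∎

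**Lemma 5.** *Let $\mu$ be a finite Borel measure on a compact metric space $K$. Let $h:K\times\mathbb R\to[0,\infty)$ be Borel, convex in its second variable, bounded on bounded sets, and such that $h(z,0)=0$. Let $\Lambda$ be a linear functional on a subspace of $C(K)$ satisfying*
$$\Lambda(G)\le a+\int h(z,G(z))\,d\mu .$$
*Then $\Lambda(G)=\int kG\,d\mu$ for some $k\in L^1(\mu)$ with $\int\sup_E\{k(z)E-h(z,E)\}\,d\mu\le a$.*

*Proof.* The Hahn–Banach theorem for convex majorants extends $\Lambda$ to $C(K)$ with the same inequality. The extension is bounded, so it is a signed measure. By bounded approximation $(\mu+|\Lambda|)$-a.e., the inequality holds for all bounded Borel $G$. Arbitrary multiples of indicators of $\mu$-null sets show that $\Lambda\ll\mu$. Let $k$ be the density.

Enumerate the rationals starting with $0$, and let $G(z)$ maximize $k(z)E-h(z,E)$ among the first $n$ of them. Monotone convergence as $n\to\infty$ completes the proof. ∎

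## 3. Microscopic estimates

Put $p_x=\tau_xc\;\eta(x)(1-\eta(x+1))$ and $q_x=\tau_xc\;\eta(x+1)(1-\eta(x))$. For continuous deterministic functions $b_x(t)$, the process
$$\exp\Big\{N\sum_x\int_0^tb_x\,dY^N_s(\tfrac xN)-N\int_0^t\sum_x\frac{p_x(e^{b_x}-1)+q_x(e^{-b_x}-1)}{r_x}\,ds\Big\}\tag{3.1}$$
is the usual mean-one exponential martingale of the jump process.

Let $G\in C^1:=C^1([0,T]\times\mathbb T)$. Write $G_x=G(t,x/N)$ and take $b_x=r_xG_x$. Call the resulting martingale $M_t^G$. By (1.1) and summation by parts,
$$\tfrac1N\log M_t^G=\int G_tY_t^N\,dW_N-\int_0^t\!\!\int\partial_sG\;Y^N\,dW_N\,ds-\int_0^tU_G(s,\eta_s)\,ds,$$
where
$$U_G=\sum_x(G_x-G_{x-1})\,\tau_xg+\sum_xr_x\,h_{r_x}(G_x;p_x,q_x).$$
By (A1), $|U_G|\le C(G)$ uniformly in $N$.

Put $J_G^N=N^{-1}\log M_T^G$. Its macroscopic counterpart, for $Y\in\mathcal F_\gamma$, is
$$J_G(Y)=\int G_TY_T\,dW-\int\partial_tG\;Y\,dm+\int\big[G\,D\Phi(\rho)-H(\rho,G)\big]\,dm.$$
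It is continuous in $G\in C^1$.

Call a sequence of probability measures $Q_N$, possibly indexed by a subsequence, *dominated* if there is $K$ such that
$$Q_N(A)\le e^{KN}P_N(A)^{1/2}\quad\text{for all events }A.$$
The conditioned laws $P_N(\cdot\mid A_N)$ are dominated if $P_N(A_N)\ge e^{-KN}$. The tilted laws $M_T^GP_N$ are dominated by Cauchy–Schwarz, because $(M_T^G)^2\le e^{CN}M_T^{2G}$.

**Proposition 6.** *Let $Q_N$ be dominated. Along a subsequence, $Y^N$ converges in law under $Q_N$ to a random element $Y$ of $\mathcal F_\gamma$. Along the same subsequence, for all $G,G'\in C^1$,*
$$(Y^N,J_G^N,J_{G'}^N)\to(Y,J_G(Y),J_{G'}(Y))\quad\text{in law}.$$

*Proof.* **Step 1: tightness.** For time-independent $G$ let $Z_t=\int GY_t^N\,dW_N$. Doob's inequality for $M_t^{\pm AG}/M_s^{\pm AG}$ gives
$$P_N\Big(\sup_{s\le t\le s+\delta}|Z_t-Z_s|>\varepsilon\Big)\le2e^{-N(A\varepsilon-C(A,G)\delta)}.$$
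Choose $A$ large and then $\delta$ small, and sum over a grid of times $s$. It follows that for each $\varepsilon$ there is $\delta$ with
$$Q_N\Big(\sup_{|t-s|\le\delta}|Z_t-Z_s|>\varepsilon\Big)\to0.$$

If $G\ge0$ is nonzero and supported within distance $\varepsilon$ of $u$, then $\int G\,dW>0$ and $|Y_t^N(u)-Z_t/\int G\,dW_N|\le\varepsilon$. Using finitely many points $u$ and the Lipschitz bound, we get the same modulus estimate for $\|Y_t^N-Y_s^N\|_\infty$.

Since $Y_0^N=0$, the laws are tight and their limits are carried by continuous paths. Fix a subsequential limit $Y$. By (1.2), $Y_t$ is Lipschitz and $0\le\gamma-\partial_uY_t\le1$.

**Step 2: energy.** Let $\nu$ be the uniform measure on $\{0,1\}^{\mathbb T_N}$, which is reversible, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Let $\nabla_x\varphi$ be the increment of $\varphi$ under the exchange at bond $x$, and put $\mathcal E(\varphi)=\sum_xr_x^{-1}\|\nabla_x\varphi\|^2$.

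Every configuration has $\nu$-mass $2^{-N}$. Hence the Feynman–Kac bound [KL, Appendix 1, Lemma 7.2] gives, for bounded $U(t,\eta)$,
$$\frac1N\log E_{P_N}e^{N\int_0^TU(t,\eta_t)dt}\le\log2+\int_0^T\sup_{\|\varphi\|=1}\Big\{\int U\varphi^2d\nu-\frac{c_0}2\mathcal E(\varphi)\Big\}dt.\tag{3.2}$$

For smooth $G$ take
$$U=\sum_xG_x(\eta(x+1)-\eta(x))-\frac1{2c_0}\sum_xr_xG_x^2.$$
A change of variables and Cauchy–Schwarz give $|\int(\eta(x+1)-\eta(x))\varphi^2d\nu|\le\|\nabla_x\varphi\|$. So the supremum in (3.2) is nonpositive, and $Q_N(\int_0^TU\,dt>2K+1)\to0$.

By (1.2) and summation by parts, $\int_0^TU\,dt$ is a continuous functional of $Y^N$ up to $o(1)$. Use a countable family of smooth functions dense in $C^1$. Almost surely,
$$-\iint\rho\,\partial_uG\,du\,dt\le2K+1+\frac1{2c_0}\int G^2dm\quad\text{for all }G\in C^1.$$
By the Riesz theorem there is $w\in L^2(m)$ with $\partial_u\rho_t=w_tW$ for a.e. $t$. Thus $Y\in\mathcal F_\gamma$.

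**Step 3: replacement.** Fix $\theta\le1$ and a $\theta$-partition $\{u_i\}$, with arcs $A_i=(u_i,u_{i+1})$. Choose bonds $x_i$ with $x_i/N\to u_i$ and $r_{x_i}\to r(u_i)$. This is possible by (A2) at atoms, and automatic elsewhere.

The positive measures $W_N-\sum_ir_{x_i}\delta_{x_i/N}$ converge to $W-\sum_ir(u_i)\delta_{u_i}$, which charges no $u_i$. Therefore
$$\sum_{x_i<x<x_{i+1}}r_x\delta_{x/N}\to W|_{A_i}.\tag{3.3}$$
For large $N$, the bonds inside the block $\{x_i+1,\dots,x_{i+1}\}$ thus have total resistance at most $2\theta$.

Let $a_i(\eta)$ be the particle density in this block. For a local function $F$, let $\hat F_x(\eta)$ be the mean of $\tau_xF$ under the product measure with density $a_i(\eta)$ on the $i$-th block. We claim that, uniformly in $x$ and in $\varphi$ with $\|\varphi\|=1$,
$$\Big|\int(\tau_xF-\hat F_x)\varphi^2\,d\nu\Big|\le C_F\sqrt{\theta\,\mathcal E(\varphi)}+o(1).\tag{3.4}$$

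By linearity, assume $\tau_xF=\eta(y_1)\cdots\eta(y_n)$ with distinct sites. A transposition within a block is a product of nearest-neighbour exchanges using each bond of the block at most twice. Since $\nu$ is permutation invariant, the transposition changes $\varphi$ in norm by at most
$$2\sum_{x_i<x<x_{i+1}}\|\nabla_x\varphi\|\le2\sqrt{2\theta\,\mathcal E(\varphi)}.$$

Let $z_1,\dots,z_n$ be distinct sites, with $z_l$ in the block of $y_l$. At most $n$ such transpositions carry $(y_l)$ to $(z_l)$. So the $\varphi^2\nu$-means of $\prod\eta(y_l)$ and $\prod\eta(z_l)$ differ by at most $4n\sqrt{2\theta\mathcal E(\varphi)}$. The average of $\prod\eta(z_l)$ over all such $(z_l)$ is $\hat F_x+O(1/N)$. This proves (3.4).

Let $\hat U_G$ be $U_G$ with $\tau_xg,p_x,q_x$ replaced by $\hat g_x,\hat p_x,\hat q_x$. The absolute values of their coefficients have sum at most $C(G)$. Apply (3.2) to $\pm\theta^{-1/2}(U_G-\hat U_G)$. By (3.4), for large $N$ the supremum is bounded by a constant independent of $\theta$. Hence, for some $C$ independent of $\theta$,
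$$Q_N\Big(\Big|\int_0^T(U_G-\hat U_G)\,dt\Big|>C\sqrt\theta\Big)\to0.\tag{3.5}$$

**Step 4: identification.** For any $Y\in\mathcal D$, let $\rho_t^\theta$ be the step function whose value on $A_i$ is
$$|A_i|^{-1}\Big(\int_{A_i}\gamma\,du+Y_t(u_i)-Y_t(u_{i+1})\Big).$$
For $Y=Y^N$ this value is $a_i(\eta_t)+o(1)$, uniformly. There are three kinds of bonds.

- If $x$ lies in block $i$, farther from its ends than the ranges of $c$ and $g$, then $\hat g_x=\Phi(a_i)$ and $\hat p_x=\hat q_x=\sigma(a_i)$.
- If $x=x_i$, then $\hat p_x=\kappa(a_{i-1},a_i)a_{i-1}(1-a_i)$ and $\hat q_x=\kappa(a_{i-1},a_i)a_i(1-a_{i-1})$.
- The remaining bonds are bounded in number, and their resistances are $o(1)$ by (3.3).

Also $G_x-G_{x-1}=O(1/N)$, and $\psi_r(\pm G)=\psi_0(G)+O(\theta)$ for $r\le2\theta$. With (3.3), this yields
$$\hat U_G=\int\partial_uG\;\Phi(\rho^\theta)\,du+\int H(\rho^\theta,G)\,dW+O(\theta)+o(1).$$
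Both integrals are polynomials in the values of $\rho^\theta$, so they make sense for all $Y\in\mathcal D$.

By tightness and the Lipschitz bound, $W_N$ can be replaced by $W$ in the linear terms of $J_G^N$, with an error tending to zero in probability. Together with (3.5), this shows that $|J_G^N-J_G^\theta(Y^N)|\le C\sqrt\theta$ with $Q_N$-probability tending to one, where
$$J_G^\theta(Y)=\int G_TY_T\,dW-\int\partial_tG\;Y\,dm-\iint\partial_uG\;\Phi(\rho^\theta)\,du\,dt-\int H(\rho^\theta,G)\,dm.$$

The functional $J_G^\theta$ is continuous on $\mathcal D$. For $Y\in\mathcal F_\gamma$ we have $|(\rho_t^\theta)^\pm-\rho_t^\pm|\le\sqrt\theta\,\|D\rho_t\|_W$, so $J_G^\theta(Y)\to J_G(Y)$ as $\theta\to0$, by (2.1). Let $N\to\infty$ and then $\theta\to0$, using the same partitions for $G$ and $G'$. ∎

## 4. The upper bound and the tilted process

If $Y\in\mathcal F_\gamma$ has a current, integration by parts in time gives
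$$J_G(Y)=\int[kG-H(\rho,G)]\,dm\le I_\gamma(Y).\tag{4.1}$$

Conversely, suppose that $Y\in\mathcal F_\gamma$ and $\sup_GJ_G(Y)=a<\infty$. Lemma 5 provides $k\in L^1(m)$ with $\int L(\rho,k)\,dm\le a$ such that $j=k-D\Phi(\rho)$ satisfies
$$\int G_TY_T\,dW-\int\partial_tG\;Y\,dm=\int Gj\,dm\qquad(G\in C^1).$$
Taking $G_t=\int_t^TF_s\,ds$ with $F$ smooth shows that $Y$ has current $j$. Therefore
$$I_\gamma=\sup_{G\in C^1}J_G\quad\text{on }\mathcal F_\gamma.\tag{4.2}$$

**Lemma 7.** *Suppose that $P_N(A_N)\ge e^{-N(a+o(1))}$ along a subsequence, with $a<\infty$. Under $P_N(\cdot\mid A_N)$, a further subsequence of $Y^N$ converges in law to some $Y$ with $I_\gamma(Y)\le a$ almost surely.*

*Proof.* The conditioned laws $Q_N$ are dominated. Since $M_T^G$ has mean one, $Q_N(J_G^N>a+\varepsilon)\le e^{-N(\varepsilon-o(1))}$. Proposition 6 gives $J_G(Y)\le a$ almost surely. Use a countable dense set of functions $G$ and (4.2). ∎

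**Proof of the upper bound.** Let $\mathcal C$ be closed, and suppose that $-a=\limsup N^{-1}\log P_N(Y^N\in\mathcal C)$ is finite. Apply Lemma 7 with $A_N=\{Y^N\in\mathcal C\}$. The limit lies in $\mathcal C$, so $\inf_{\mathcal C}I_\gamma\le a$. ∎

For $G\in C^1$, let $\mathcal S(G)$ be the set of $Y\in\mathcal F_\gamma$ with current
$$j=-D\Phi(\rho)+B(\rho,G).$$
Such a current belongs to $L^2(m)$.

**Lemma 8.** *Under $M_T^GP_N$, all limit laws of $Y^N$ are carried by $\mathcal S(G)$. If $\mathcal S(G)$ is contained in an open set $\mathcal O$ and $J_G<b$ on $\mathcal S(G)$, then*
$$\liminf_N\tfrac1N\log P_N(Y^N\in\mathcal O)\ge-b.$$

*Proof.* Let $Q_N=M_T^GP_N$. The ratio $M_T^{G'}/M_T^G$ has $Q_N$-mean one, so $Q_N(J_{G'}^N-J_G^N>\varepsilon)\le e^{-\varepsilon N}$. By Proposition 6 and separability of $C^1$, any limit $Y$ almost surely satisfies $J_{G'}(Y)\le J_G(Y)$ for all $G'$.

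By (4.2), $Y$ has a current. Differentiating the integral in (4.1) at the maximizer $G$ gives $k=B(\rho,G)$. This proves the first claim.

Under the hypotheses of the second claim, Proposition 6 now gives $Q_N(Y^N\in\mathcal O,\ J_G^N<b)\to1$. On this event $dP_N/dQ_N\ge e^{-bN}$. ∎

In particular, $\mathcal S(0)$ is nonempty. If $Y,\tilde Y\in\mathcal S(0)$, then by (2.1)
$$\tfrac12\tfrac d{dt}\|Y_t-\tilde Y_t\|_W^2=-\int(\rho-\tilde\rho)(\Phi(\rho)-\Phi(\tilde\rho))\,du\le0.$$
So $\mathcal S(0)$ consists of a single path $\bar Y$, the *hydrodynamic path*, and
$$Y^N\to\bar Y\quad\text{uniformly, in }P_N\text{-probability}.\tag{4.3}$$

## 5. The lower bound at regular paths

Call $Y\in\mathcal F_\gamma$ *regular* if it has a bounded current, $\rho\in C^1([0,T];V)$, and $\rho$ takes values in a compact subset of $(0,1)$.

**Proposition 9.** *If $Y^*$ is regular and $\mathcal O$ is an open set containing it, then*
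$$\liminf_N\tfrac1N\log P_N(Y^N\in\mathcal O)\ge-I_\gamma(Y^*).$$

*Proof.* Put $S(E)=\sinh(rE)/r$, where $r=r(u)$. Expressions at $r=0$ are understood by continuity. We have
$$B(f,E)=p_f\frac{e^{rE}-1}r+q_f\frac{1-e^{-rE}}r .$$
The two fractions have the same sign and sum to $2S(E)$. Moreover, $0\le\partial_EB\le C\cosh(rE)$ and $\psi_r(E)+\psi_r(-E)\le S(E)^2$. Hence, for $[0,1]$-valued $f,\tilde f\in V$,
$$|E|\le|S(E)|,\qquad|B(f,E)|\ge2\min(p_f,q_f)\,|S(E)|,\tag{5.1}$$
$$|B(f,E)-B(\tilde f,\tilde E)|\le C|S(E)-S(\tilde E)|+C\|f-\tilde f\|_\infty|S(\tilde E)|,\tag{5.2}$$
$$|H(f,E)-H(\tilde f,E)|\le C\|f-\tilde f\|_\infty\,S(E)^2.\tag{5.3}$$

**Choice of the tilt.** The functions $p_{\rho^*}$ and $q_{\rho^*}$ are bounded away from zero. So there is a unique measurable field $E^*$ with $B(\rho^*,E^*)=k^*$. By (5.1) and regularity, $\|S(E_t^*)\|_W$ is bounded in $t$.

Fix $\delta\in(0,1)$. Truncate $E^*$, and approximate the truncation boundedly and $m$-a.e. by smooth functions. This gives $G\in C^1$ such that
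$$d(t)=\|S(G_t)-S(E_t^*)\|_W\quad\text{satisfies}\quad\int_0^Td(t)^2\,dt\le\delta^2.$$
Constants below may depend on $Y^*$, but not on $\delta$ or $G$.

**Stability.** Let $Y$ be any element of $\mathcal S(G)$. Put $v=\Phi(\rho)-\Phi(\rho^*)$, so that $|v|$ is comparable to $|\rho-\rho^*|$. By the definition of $k$ and by (5.2),
$$j-j^*=-Dv+(k-k^*),\qquad\|k_t-k_t^*\|_W\le C\big(d(t)+\|v_t\|_\infty\big).\tag{5.4}$$

Let $F(\alpha,\beta)=\int_\beta^\alpha(\Phi(s)-\Phi(\beta))\,ds$ and $R(t)=\int F(\rho_t,\rho_t^*)\,du$. Then $R(0)=0$, and $R$ is comparable to $\|v\|_2^2$. Lemma 4, together with (2.5) for $Y^*$, gives
$$R'=\int(j-j^*)\,Dv\,dW+\int\big[v-\Phi'(\rho^*)(\rho-\rho^*)\big]\,\partial_t\rho^*\,du.$$
The last integral is at most $CR$, because $\partial_t\rho^*$ is bounded. By (5.4), and then (2.3) with $\theta$ small,
$$R'\le-\tfrac12\|Dv\|_W^2+C(d^2+\|v\|_\infty^2+R)\le-\tfrac14\|Dv\|_W^2+C(d^2+R).$$
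Gronwall's lemma, (2.3) and (5.4) yield
$$\int_0^T\big(\|\rho-\rho^*\|_\infty^2+\|j-j^*\|_W^2+\|k-k^*\|_W^2\big)\,dt\le C\delta^2.\tag{5.5}$$
In particular $\sup_t\|Y_t-Y_t^*\|_W\le C\delta$. By (2.4), $\mathcal S(G)\subset\mathcal O$ when $\delta$ is small.

**Cost.** By (5.1), $\|G\|_{L^2(m)}\le C$. Using (4.1), (5.3), (5.5) and $\|\rho-\rho^*\|_\infty\le1$,
$$|J_G(Y)-J_G(Y^*)|\le C\|k-k^*\|_{L^2(m)}+C\int_0^T\|\rho-\rho^*\|_\infty(1+d^2)\,dt\le C\delta.$$
So $J_G\le I_\gamma(Y^*)+C\delta$ on $\mathcal S(G)$. Apply Lemma 8 and let $\delta\to0$. ∎

## 6. The lower bound at all paths

Call a profile *good* if it belongs to $V$ and takes values in a compact subset of $(0,1)$.

### 6.1 Good initial profiles

The function $\ell_r$ is a supremum of linear functions of $(k,p,q)$. It is therefore subadditive and positively homogeneous in these variables. It is also nonincreasing in $p$ and $q$. Put
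$$\Theta_r(k)=\ell_r(k;1,1)=\int_0^{|k|}\frac{\operatorname{arsinh}(rs/2)}r\,ds,\qquad\Theta_0(k)=\frac{k^2}4.$$
Then $\ell_r(k;a,a)=a\,\Theta_r(k/a)$.

The function $\Theta_r$ is even and convex, with $\Theta_r(k)\le k^2/4$. If $r>0$, it is $o(k^2)$ at infinity. Concavity of arsinh on $[0,\infty)$ gives $\Theta_r(sk)\le s^2\Theta_r(k)$ for $s\ge1$, and hence $\Theta_r(k+k')\le2\Theta_r(k)+2\Theta_r(k')$. For $A\ge1$ it follows that
$$\ell_r\ge A^{-1}\Theta_r\ \text{ if }p,q\le A,\qquad\ell_r\le A\,\Theta_r\ \text{ if }p,q\ge A^{-1}.\tag{6.1}$$
On $\{p,q>0\}$ the function $\ell_r$ is finite and convex, hence continuous.

Write $\Theta=\Theta_{r(u)}$. If $I_\gamma(Y)<\infty$, then $\Theta(k)$ and $\Theta(j)$ belong to $L^1(m)$.

**Lemma 10.** *If $\gamma$ is good and $I_\gamma(Y)<\infty$, there are regular paths $Y^n\to Y$ uniformly with $\limsup I_\gamma(Y^n)\le I_\gamma(Y)$.*

*Proof.* **Step 1: moving away from 0 and 1.** The path $Y^\varepsilon=(1-\varepsilon)Y$ has density $\rho^\varepsilon=(1-\varepsilon)\rho+\varepsilon\gamma$, which is bounded away from $0$ and $1$. Since $\kappa$ is Lipschitz and at least $c_0$, there are $C_1,c_1>0$ such that, for small $\varepsilon$,
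$$p_{\rho^\varepsilon}\ge(1-C_1\varepsilon)p_\rho+a_\varepsilon,\qquad q_{\rho^\varepsilon}\ge(1-C_1\varepsilon)q_\rho+a_\varepsilon.$$
Where $r>0$ we take $a_\varepsilon=c_1\varepsilon^2$, which follows by expanding the products. Where $r=0$ the one-sided limits agree, and concavity of $\alpha(1-\alpha)$ allows $a_\varepsilon=c_1\varepsilon$.

Put $\zeta=|k|+|D\rho|+|D\gamma|$, so that $\Theta(\zeta)\in L^1(m)$. From $D\Phi(f)=\kappa(f^-,f^+)Df$ we get
$$|k^\varepsilon-(1-C_1\varepsilon)k|\le C\varepsilon\zeta.$$
Monotonicity, subadditivity and homogeneity of $\ell_r$ now give
$$L(\rho^\varepsilon,k^\varepsilon)\le(1-C_1\varepsilon)L(\rho,k)+a_\varepsilon\,\Theta(C\varepsilon\zeta/a_\varepsilon).$$
The last term is at most $C\Theta(\zeta)$. Where $r>0$, it tends to zero because $\Theta_r$ is subquadratic. Where $r=0$, it is $O(\varepsilon\zeta^2)$. Dominated convergence gives $\limsup_{\varepsilon\to0}I_\gamma(Y^\varepsilon)\le I_\gamma(Y)$.

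**Step 2: smoothing in time.** By Step 1 we may assume that $\rho$ is bounded away from $0$ and $1$. For $t<0$ set $Y_t=0$, $j_t=0$ and $\rho_t=\gamma$. Let $\iota_n$ be a smooth probability density supported in $[0,1/n]$, and let $Y^n=Y*\iota_n$ be the convolution in time.

Then $Y_0^n=0$, the current $j^n=j*\iota_n=Y*\iota_n'$ is bounded, and $\rho^n=\rho*\iota_n$ belongs to $C^1([0,T];V)$. So $Y^n$ is regular, and $Y^n\to Y$ uniformly.

We have $j^n\to j$ in $L^1(m)$ and $\rho^n\to\rho$ in $L^2(0,T;V)$. Along a subsequence, $j^n$, $D\rho^n$ and $(\rho^n)^\pm$ converge $m$-a.e., and hence $L(\rho^n,k^n)\to L(\rho,k)$ $m$-a.e. Since $r$ does not depend on time, (6.1) and Jensen's inequality give
$$L(\rho^n,k^n)\le C\big(\Theta(j^n)+|D\rho^n|^2\big)\le C\big(\Theta(j)+|D\rho|^2\big)*\iota_n.$$
The right side converges in $L^1(m)$, so the left side is uniformly integrable. Hence $I_\gamma(Y^n)\to I_\gamma(Y)$ along the subsequence. ∎

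Proposition 9 and Lemma 10 prove the lower bound when $\gamma$ is good, for every time horizon and every associated sequence of initial configurations.

### 6.2 Arbitrary initial profiles

Let $\lambda$ be the density of the hydrodynamic path $\bar Y$, and put $\bar\gamma=\int\gamma\,du$.

**Lemma 11.** *If $0<\bar\gamma<1$, then $\lambda_t$ is good for a.e. $t$, and $\int L(\lambda,2D\Phi(\lambda))\,dm<\infty$.*

*Proof.* For $a\in(0,1)$ put
$$y(t)=\log\bar\gamma-\int\log(\lambda_t+a)\,du,\qquad\omega(t)=\operatorname{osc}\,\log(\lambda_t+a).$$
Since $\sup\lambda_t\ge\bar\gamma$, we have $\log(\bar\gamma/2)\le y\le\omega$. By Lemma 4, (2.2) and Jensen's inequality,
$$y'=-\int D\Phi(\lambda)\;D\Big(\frac{-1}{\lambda+a}\Big)\,dW\le-c_0\|D\log(\lambda+a)\|_W^2\le-c_2\,\omega^2,$$
where $c_2=c_0/W(\mathbb T)$. Thus $y'\le-c_2\max(y,0)^2$, which forces $y(s)\le1/(c_2s)$ for $s>0$. Integrating from $s$ to $T$,
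$$c_2\int_s^T\omega^2\,dt\le\frac1{c_2s}+\log\frac2{\bar\gamma}.$$
This bound does not depend on $a$. Letting $a\downarrow0$ shows that $\inf\lambda_t>0$ for a.e. $t$. The same argument applies to $1-\lambda$. This proves the first claim.

At a good time, the supremum defining $L(\lambda,2D\Phi(\lambda))$ is attained at $E=D\log\frac\lambda{1-\lambda}$. At an atom this means $e^{rE}=q_\lambda/p_\lambda$. Substitution gives
$$L(\lambda,2D\Phi(\lambda))=D\Phi(\lambda)\;D\log\frac\lambda{1-\lambda}.$$
Apply Lemma 4 to
$$F_a(\alpha)=(\alpha+a)\log(\alpha+a)+(1-\alpha+a)\log(1-\alpha+a).$$
It gives $\int D\Phi(\lambda)\,DF_a'(\lambda)\,dm\le C$ uniformly in $a$. The integrand is nonnegative, so Fatou's lemma proves the second claim. ∎

**Proof of the lower bound.** Let $\mathcal O$ be open, and let $Y\in\mathcal O$ with $I_\gamma(Y)<\infty$.

If $\bar\gamma\in\{0,1\}$, then $\rho\equiv\bar\gamma$ and $p_\rho=q_\rho=0$. Finite cost forces $k=0$, so $Y=\bar Y$, and (4.3) gives the bound.

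Otherwise choose $\delta<T/2$ with $\lambda_\delta$ good, and define
$$Y_t^\delta=\begin{cases}\bar Y_t,&0\le t\le\delta,\\ \bar Y_{2\delta-t},&\delta\le t\le2\delta,\\ Y_{t-2\delta},&2\delta\le t\le T.\end{cases}$$
As $\delta\to0$, $Y^\delta\to Y$ uniformly. So for small $\delta$ and $\varepsilon$, the set $\mathcal O$ contains the uniform ball of radius $2\varepsilon$ about $Y^\delta$.

The path $Z_s=Y_{\delta+s}^\delta-\bar Y_\delta$, $0\le s\le T-\delta$, starts from the good profile $\lambda_\delta$. Its current on the reversed segment is $+D\Phi(\lambda)$. Its cost is therefore at most $I_\gamma(Y)+e(\delta)$, where
$$e(\delta)=\int_0^\delta\!\!\int L(\lambda,2D\Phi(\lambda))\,dW\,dt.$$
By Lemma 11, $e(\delta)\to0$ as $\delta\to0$.

By (4.3) there are $\varepsilon_N\to0$ such that the events $A_N=\{\sup_{t\le\delta}\|Y_t^N-\bar Y_t\|_\infty\le\varepsilon_N\}$ have probability tending to one. For large $N$, the Markov property gives
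$$P_N(Y^N\in\mathcal O)\ge P_N(A_N)\,\min_\eta P_\eta\Big(\sup_{s\le T-\delta}\|Y_s^N-Z_s\|_\infty<\varepsilon\Big).$$
Here $P_\eta$ is the law of the process started from $\eta$, and the minimum is over the possible values of $\eta_\delta$ on $A_N$.

By (1.2), the minimizing configurations are associated with $\lambda_\delta$. Section 6.1 applies to them and gives
$$\liminf_N\tfrac1N\log P_N(Y^N\in\mathcal O)\ge-I_\gamma(Y)-e(\delta).$$
Let $\delta\to0$ through good times. ∎

### 6.3 End of the proof of Theorem 1

**Compact level sets.** Let $Y_n$ be paths with $I_\gamma(Y_n)\le a$. By the lower bound, there are $N_n\uparrow\infty$ with
$$P_{N_n}\big(\|Y^{N_n}-Y_n\|_\infty<1/n\big)\ge e^{-N_n(a+1/n)}.$$
Apply Lemma 7 to these events. Along a subsequence, the deterministic paths $Y_n$ converge in law to some $Y$ with $I_\gamma(Y)\le a$. The limit is then deterministic and the paths converge to it. So $\{I_\gamma\le a\}$ is compact.

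**The density.** The space $\mathcal M$ embeds homeomorphically as a compact subset of $H^{-1}(\mathbb T)$. The map $Y\mapsto\gamma-\partial_uY$ is continuous from $\mathcal D$ to $D([0,T];H^{-1})$. By (1.2),
$$\sup_t\|\pi_t^N-(\gamma-\partial_uY_t^N)\|_{H^{-1}}\to0$$
uniformly over realizations. The contraction principle and exponential equivalence give the principle for $\pi^N$ in $D([0,T];H^{-1})$. It restricts to the closed subset $D([0,T];\mathcal M)$. ∎

## 7. One slow bond: proof of Theorem 2

Now $c\equiv1$, $\Phi(\alpha)=\alpha$ and $W=du+\delta_0$. The space $V$ is $H^1(0,1)$, with $Df=f'$ on $(0,1)$ and $Df(0)=f(0^+)-f(0^-)$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(du)$.

Test functions in [FN] belong to $C^{1,2}([0,T]\times[0,1])$. After one integration by parts in space, their definitions read as follows.

A weak solution of the perturbed equation with potential $F$ is a $[0,1]$-valued $\rho\in L^2(0,T;V)$ such that, for all $t$ and all test functions $G$,
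$$\langle\rho_t,G_t\rangle-\langle\gamma,G_0\rangle-\int_0^t\langle\rho,\partial_sG\rangle\,ds=\int_0^t\!\!\int[-D\rho+B(\rho,DF)]\,DG\,dW\,ds.\tag{7.1}$$
The bracket equals $-\partial_u\rho+2\rho(1-\rho)\partial_uF$ in the bulk and $p_\rho e^{DF}-q_\rho e^{-DF}$ at the atom.

If $\pi_t=\rho_t\,du$ with $0\le\rho\le1$ and $\rho\in L^2(0,T;V)$, their rate function is
$$I^{\rm FN}(\pi)=\sup_F\Big\{\Lambda(F)-\int H(\rho,DF)\,dm\Big\},\tag{7.2}$$
where
$$\Lambda(F)=\langle\rho_T,F_T\rangle-\langle\rho_0,F_0\rangle-\int_0^T\langle\rho,\partial_tF\rangle\,dt+\int D\rho\,DF\,dm.$$
For all other $\pi$ it is infinite.

**(a)** Let $w$ be the difference of two weak solutions. Time-independent test functions, which are dense in $V$, show that $\partial_tw\in L^2(0,T;V^*)$ and $w_0=0$. Since $DF$ is bounded, the Lions–Magenes lemma, (5.2) and (2.3) give
$$\tfrac12\tfrac d{dt}\|w\|_2^2\le-\|Dw\|_W^2+C\|w\|_\infty\|Dw\|_W\le C\|w\|_2^2.$$
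Hence $w=0$.

**(b)** Suppose that $I_\gamma(Y)<\infty$ and that $\pi_t=(\gamma-\partial_uY_t)\,du$. Identity (2.5) remains valid for $j\in L^1(m)$ when $Df$ is bounded. It gives $\Lambda(F)=\int k\,DF\,dm$, first for smooth $F$ and then by density. Hence $I^{\rm FN}(\pi)\le I_\gamma(Y)$, and so $I^{\rm FN}\le I_\gamma^{\rm dens}$.

Conversely, let $\rho_0=\gamma$ and $I^{\rm FN}(\pi)=a<\infty$. Regard $m$ as a measure on the compact space $K=[0,T]\times([0,1]\sqcup\{*\})$, where the isolated point $*$ carries the atom. Then $DF\in C(K)$.

If $DF=0$, then $s\Lambda(F)\le a$ for all real $s$, so $\Lambda(F)=0$. Thus $\Lambda(F)$ is a linear function of $DF$. Lemma 5 gives $k\in L^1(m)$ with
$$\Lambda(F)=\int k\,DF\,dm,\qquad\int L(\rho,k)\,dm\le a.$$

Put $j=k-D\rho$ and $Y_t=\int_0^tj_s\,ds\in L^1(W)$. Product test functions and right-continuity of $\pi$ give
$$\langle\rho_t-\gamma,f\rangle=\int Y_t\,Df\,dW\quad\text{for all }t\in[0,T]\text{ and }f\in C^2[0,1].$$
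Compactly supported $f$ show that $\partial_uY_t=\gamma-\rho_t$ on $(0,1)$. General $f$ then show that $Y_t(0^+)=Y_t(1^-)=Y_t(*)$.

So $Y_t$ has a 1-Lipschitz version on $\mathbb T$. The differences $Y_t-Y_s$ are also 1-Lipschitz, so (2.4) shows that $Y$ is jointly continuous. Therefore $Y\in\mathcal F_\gamma$ has density $\rho$ and current $j$, and $I_\gamma(Y)\le a$. ∎

## 8. Necessity of (A2): proof of Theorem 3

The idea is that a large current $A$ costs about $A\log A$ per unit time across one slow bond, but at least about $2A\log A$ if the same resistance is split between several bonds.

Let $\gamma\equiv1/2$, let (A2) fail at the atom $u_0$, and put $r_*=r(u_0)$. By (A1) there are discrete arcs shrinking to $u_0$ whose total resistance tends to $r_*$. Since (A2) fails, there are $\beta>0$ and a subsequence along which every bond in these arcs has resistance at most $r_*-3\beta$. Cut each arc as soon as the accumulated resistance reaches $\beta$. For large $N$ this gives two consecutive arcs with resistances $R_1,R_2\ge\beta$.

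**A probability bound.** Fix $A>1$. In (3.1) take $b_x=(r_x/R_i)\log A$ on the $i$-th arc, and $b_x=0$ elsewhere.

The part of the compensator that is linear in $b_x$ telescopes on each arc, by (1.1), and is $O(\log A)$. For the remainder use $\psi_1(\pm sz)\le s^2\psi_1(z)$, valid for $s\in[0,1]$ and $z\ge0$. We obtain
$$\sum_x\frac{p_x(e^{b_x}-1)+q_x(e^{-b_x}-1)}{r_x}\le CA,$$
with $C$ independent of $A$.

By the Lipschitz bound, $\sum_xb_xY_\tau^N(x/N)=2Y_\tau^N(u_0)\log A+o(1)$. For each $\tau\in(0,T)$, Markov's inequality gives, along the subsequence,
$$\limsup\tfrac1N\log P_N\big(Y_\tau^N(u_0)>\tfrac34A\tau\big)\le-\tau\big(\tfrac32A\log A-CA\big).\tag{8.1}$$

**A cheaper path.** Since $V$ is dense in $L^2(du)$, Lipschitz functions $\phi$ with $\phi'\in V$ are dense in $C(\mathbb T)$. Choose one with $\phi(u_0)=1$ and $\int_{\mathbb T\setminus\{u_0\}}\phi^2\,dW\le A^{-2}$. Put
$$Y_t=A\min(t,\tau)\,\phi.$$
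For fixed $A$, its density is $\frac12+O(\tau)$ in $V$. So $Y\in\mathcal F_\gamma$ for small $\tau$, and the cost after time $\tau$ is $O(\tau^2)$.

Let $\sigma_*=\sigma(1/2)$. Dominated convergence and the formula for $\Theta_r$ give
$$\lim_{\tau\to0}\frac{I_\gamma(Y)}\tau=\int\sigma_*\,\Theta(A\phi/\sigma_*)\,dW\le A\operatorname{arsinh}\frac{r_*A}{2\sigma_*}+\frac1{4\sigma_*}\le A\log A+CA.$$
The set of paths in (8.1) contains a neighbourhood of $Y$. Choosing $A$ large and then $\tau$ small, we see that (8.1) contradicts the lower bound at $Y$. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[BDGJL] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, Large deviations of the empirical current in interacting particle systems, arXiv:math/0512394.

[BL] A. Bouley, C. Landim, Dynamical large deviations for boundary driven gradient symmetric exclusion processes in mild contact with reservoirs, arXiv:2402.05816.

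[BLM] L. Bertini, C. Landim, M. Mourragui, Dynamical large deviations for the boundary driven weakly asymmetric exclusion process, *Ann. Probab.* 37 (2009), arXiv:0804.2458.

[C] J. P. Chen, The moving particle lemma for the exclusion process on a weighted graph, arXiv:1606.01577.

[FGLN] T. Franco, P. Gonçalves, C. Landim, A. Neumann, Dynamical large deviations for the boundary driven symmetric exclusion process with Robin boundary conditions, *ALEA* 19 (2022).

[FGN] T. Franco, P. Gonçalves, A. Neumann, Large deviations for the SSEP with slow boundary: the non-critical case, arXiv:2107.06998.

[FJL] A. Faggionato, M. Jara, C. Landim, Hydrodynamic behavior of 1D subdiffusive exclusion processes with random conductances, *Probab. Theory Related Fields* 144 (2009).

[FL] T. Franco, C. Landim, Hydrodynamic limit of gradient exclusion processes with conductances, *Arch. Ration. Mech. Anal.* 195 (2010), arXiv:0806.3211.

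[FN] T. Franco, A. Neumann, Large deviations for the exclusion process with a slow bond, *Ann. Appl. Probab.* 27 (2017), 3547–3587, arXiv:1501.00225.

[KL] C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[KOV] C. Kipnis, S. Olla, S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, *Comm. Pure Appl. Math.* 42 (1989).

[M] M. Mariani, A Γ-convergence approach to large deviations, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 18 (2018).

[N] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).

[QRV] J. Quastel, F. Rezakhanlou, S. R. S. Varadhan, Large deviations for the symmetric simple exclusion process in dimensions $d\ge3$, *Probab. Theory Related Fields* 113 (1999).

[SJSS] S. Saha, S. Jangid, K. Sharma, T. Sadhu, Effect of slow bonds on current fluctuations in the symmetric simple exclusion process, arXiv:2605.26069.

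[T] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.

[XZ] X. Xue, L. Zhao, Moderate deviations for the SSEP with a slow bond, arXiv:2005.14393.
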